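# A short proof that founded and constraint semantics unify the classical semantics of logic programs

Claude

*Autonomous unpublished manuscript*

## Abstract

Liu and Stoller proved that their founded semantics and constraint semantics specialize, under suitable predicate declarations, to the stratified, first-order, Fitting, supported, well-founded and stable semantics. They prove the six correspondences by separate arguments. We derive all six from one statement. For arbitrary mixed declarations there is a single monotone operator $W$ such that the founded model is the least solution of $W(X)\subseteq X$, and the constraint models are the two-valued solutions. The well-founded and stable cases follow directly from one loop invariant. The proof starts from the definitions and uses no comparison theorem from the literature.

## 1. Introduction

### The theorem

Liu and Stoller [1] consider Datalog with unrestricted negation in which each predicate carries one of four declarations. We call them *certain*, *closed*, *complete* and *open*. They define a three-valued model $\mathrm{Founded}(P)$ and a set $\mathrm{Constraint}(P)$ of two-valued models. The extensions $\mathrm{FoundedClosed}(P)$ and $\mathrm{ConstraintClosed}(P)$ take closed declarations into account. Section 2 gives all definitions.

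Their main result is the following unification theorem. It is Table 1 of [1], including both footnotes, and comprises their Theorems 6, 7, 8, 12, 18 and 19, as extended by their Theorems 3 and 17.

**Theorem A (Liu and Stoller).** Let $P$ be a program with legal declarations.

* **(a)** If all predicates are certain, then $\mathrm{Founded}(P)$ is the stratified model, and it is the only member of $\mathrm{Constraint}(P)$.
* **(b)** If all predicates are open, then $\mathrm{Constraint}(P)$ is the set of classical models.
* **(c)** If each predicate is complete, or is certain and lies on no positive dependency cycle, then $\mathrm{Founded}(P)$ is the Fitting model and $\mathrm{Constraint}(P)$ is the set of supported models.
* **(d)** If each predicate is closed or certain, then $\mathrm{FoundedClosed}(P)$ is the well-founded model and $\mathrm{ConstraintClosed}(P)$ is the set of stable models.

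### Previous work

The only earlier proof I know is the one in the appendix of [1]. The later papers [2, 3] extend the language and refer to [1] for these correspondences. Most of the work in that proof goes into part (d).

* The well-founded case uses three inductions. One runs over the construction of $\mathrm{Founded}$ (Theorem 11), and one is used for each inclusion of Theorem 18. It also uses, without proof, the fact that the well-founded model is unchanged when some of its literals are added as facts.
* The stable case (Theorem 19) draws on Theorems 15, 17 and 18 and on [4, Theorem 5.4]. It ends with a four-way case analysis. Theorem 17, which exchanges "certain" and "closed", needs its own analysis of cycles of undefined atoms.

Uniform treatments of the classical semantics themselves are well known [5, 6]. Frameworks that let the default assumption vary within a program are due to Loyer and Straccia [7] and Martin [8]. These works predate [1] and do not treat its constructions.

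### What is new

We define one monotone operator $W$, a two-parameter version of the operator of Van Gelder, Ross and Schlipf [4]. Call a set $X$ of literals *saturated* if $W(X)\subseteq X$.

**Theorem B.** For all legal declarations, $\mathrm{FoundedClosed}(P)$ is the least saturated set, and $\mathrm{ConstraintClosed}(P)$ consists of the two-valued saturated sets. If no predicate is closed, the same holds for $\mathrm{Founded}(P)$ and $\mathrm{Constraint}(P)$.

The contribution is this characterization and the resulting proof of Theorem A. For arbitrary mixed declarations, [1] gives only inclusions with the well-founded and stable semantics.

The simplification comes from comparing the Liu–Stoller construction with an *arbitrary* saturated set, instead of with a second construction. One invariant (Lemma 1) then replaces the three inductions and the fact about added literals. Stable models require only the inclusion $W(M)\subseteq M$, so the case analysis for the reverse inclusion disappears. Theorem 17 needs no separate proof, because $W$ does not distinguish certain predicates from closed ones.

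Lemmas 2, 3 and 5 adapt classical arguments. They are credited where they appear and proved in full.

## 2. Definitions

### Programs

Replace the program by its ground instances over its constants. Thus $P$ is a finite set of rules $a\leftarrow B$ over a finite set $\mathit{At}$ of atoms. The body $B$ is a set of literals, called hypotheses. A fact is a rule with empty body. For $V\subseteq \mathit{At}$, write $\neg V=\{\neg a: a\in V\}$.

Let $X$ be any set of literals, not necessarily consistent. It *decides* $a$ if it contains $a$ or $\neg a$. It is *two-valued* if it is consistent and decides every atom. Write $X^+=X\cap \mathit{At}$. A body is *true* in $X$ if it is a subset of $X$. It is *false* in $X$ if $X$ contains the complement of one of its members. Put

$$
\begin{aligned}
T(X)&=\{a:\text{some rule for } a \text{ has its body true in } X\},\\
N(X)&=\{a:\text{every rule for } a \text{ has its body false in } X\}.
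\end{aligned}
$$

For $Z\subseteq \mathit{At}$, a set $V$ of atoms is **$Z$-unfounded** for $X$ if every rule $a\leftarrow B$ with $a\in V$ satisfies

$$B \text{ is false in } X\qquad\text{or}\qquad B\cap V\cap Z\neq\emptyset .$$

The unfounded sets of [4] are the case $Z=\mathit{At}$. A union of $Z$-unfounded sets is $Z$-unfounded, and the property persists when $X$ or $Z$ grows.

### The classical semantics

Below, $M$ ranges over two-valued sets.

* $M$ is a *classical model* if $T(M)\subseteq M$. It is *supported* if $T(M)=M^+$ [9].
* The *Fitting model* is the least consistent $X$ with $X=T(X)\cup\neg N(X)$, that is, the least three-valued model of the Clark completion [10].
* The *well-founded model* is the least fixed point of $X\mapsto T(X)\cup\neg V_X$, where $V_X$ is the largest $\mathit{At}$-unfounded set for $X$ [4].
* $M$ is *stable* if $M^+$ is the least model of the reduct $P^M$ [11]. The reduct is obtained by deleting each rule with a negative hypothesis false in $M$, and then deleting all remaining negative hypotheses.
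* A *stratification* is an ordered partition of the predicates such that positive hypotheses come from the stratum of the head or an earlier one, and negative hypotheses from an earlier one. The *stratified model* [9] is built stratum by stratum: apply the rules of the stratum until nothing changes, then make its remaining atoms false.

### Declarations

Atoms inherit the declaration of their predicate. Let $\mathit{Cert}$ and $\mathit{Clo}$ be the sets of certain and closed atoms. Define $K\subseteq C\subseteq \mathit{At}$ by the following table.

| Name here | Declaration in [1] | In $K$ | In $C$ |
|---|---|---|---|
| certain | certain | yes | yes |
| closed | uncertain, complete, closed | yes | yes |
| complete | uncertain, complete, not closed | no | yes |
| open | uncertain, not complete | no | no |

Write $U_Z(X)$ for the largest subset of $C$ that is $Z$-unfounded for $X$.

Declarations are *legal* if each certain predicate depends only on certain predicates and lies on no dependency cycle through negation. Group the atoms into *blocks* according to the strongly connected components of the predicate dependency graph, listed in dependency order. Legality gives the following property, which is all we use about blocks.

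> **(∗)** Each block is wholly certain or wholly uncertain. A rule with head in a block $S$ mentions only atoms of $S$ and of earlier blocks. If $S$ is certain, each hypothesis of the rule is either an atom of $S$ or a literal on an earlier certain block.

### The Liu–Stoller semantics

For each $a\in C\setminus \mathit{Cert}$, the completion in [1] combines the rules for $a$ into one rule $a\leftarrow B_1\vee\dots\vee B_k$, where $k\ge 0$. It also adds the inverse rule $\neg a\leftarrow\neg(B_1\vee\dots\vee B_k)$. These fire exactly when $a\in T(X)$ and $a\in N(X)$, respectively. So $X$ *satisfies the completion* if

$$T(X)\subseteq X\qquad\text{and}\qquad \neg\bigl(N(X)\cap (C\setminus \mathit{Cert})\bigr)\subseteq X .$$

Let $G(I)=\mathrm{Founded}(P\cup I)$, where the literals of $I$ are added as facts. In ground form, the construction of [1] starts with $X=\emptyset$ and does the following for each block $S$ in order.

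1. Add the literals of $I$ on $S$.
2. Until nothing changes, add each $a\in S\cap T(X)$, and add $\neg a$ for each $a\in S\cap N(X)\cap(C\setminus \mathit{Cert})$ with $a\notin I$.
3. If $S$ is certain, add $\neg(S\setminus X)$.

The condition $a\notin I$ appears because an added fact $a$ becomes a true disjunct of the combined rule, which disables the inverse rule. In particular, $\mathrm{Founded}(P)=G(\emptyset)$.

The *self-false* atoms for $X$ are those of $U_{\mathit{Clo}}(X)$. Put

$$F(I)=G(I)\cup\neg U_{\mathit{Clo}}(G(I)).$$

Then $\mathrm{FoundedClosed}(P)$ is the fixed point reached by iterating $F$ from $\emptyset$. (Section 6 comments on how these two definitions read the text of [1].)

Finally, a two-valued $M$ that satisfies the completion belongs to

* $\mathrm{Constraint}(P)$ if it contains $\mathrm{Founded}(P)$;
* $\mathrm{ConstraintClosed}(P)$ if it contains $\mathrm{FoundedClosed}(P)$ and $\neg U_{\mathit{Clo}}(M)$.

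## 3. The invariant, and the well-founded and stable cases

Define

$$\boxed{\,W(X)=T(X)\cup\neg U_K(X).\,}$$

This operator is monotone on the finite lattice of all sets of literals. Its iterates from $\emptyset$ therefore increase and stay inside every saturated set. Their limit $L$ is both the least saturated set and the least fixed point of $W$.

The sets $N(X)\cap C$ and $U_{\mathit{Clo}}(X)$ are $K$-unfounded for $X$, so

$$T(X)\ \cup\ \neg(N(X)\cap C)\ \cup\ \neg U_{\mathit{Clo}}(X)\ \subseteq\ W(X). \tag{1}$$

In particular, a saturated set satisfies the completion and contains the negations of its self-false atoms.

**Lemma 1.**

* **(i)** The set $X=G(I)$ contains $I$ and $T(X)$, and decides every certain atom. It contains $\neg a$ for each $a\in N(X)\cap(C\setminus \mathit{Cert})$ with $a\notin I$.
* **(ii)** If $Y$ is saturated and $I\subseteq Y$, then $G(I)\subseteq F(I)\subseteq Y$.

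*Proof.* (i) Step 1 adds $I$, and step 3 decides the certain atoms. The other claims say that step 2 has nothing left to add on any block $S$. This holds when step 2 ends for $S$, and by (∗) it remains true afterwards. Indeed, the rules for $S$ do not mention later blocks. If $S$ is certain, step 2 only tests whether bodies are true, and no literal added by step 3 occurs in those bodies.

(ii) We show that $X\subseteq Y$ throughout the construction. Step 1 preserves this. For the other steps it suffices to show that they add only members of $W(X)$, because $W(X)\subseteq W(Y)\subseteq Y$. For step 2, and for the passage from $G(I)$ to $F(I)$, this is (1).

For step 3, let $V=S\setminus X$, so that $V\subseteq K$. Take a rule $a\leftarrow B$ with $a\in V$. Step 2 did not add $a$, so some hypothesis $\ell\in B$ is not in $X$. By (∗), either $\ell$ is an atom of $S$, and then $\ell\in V$, or the atom of $\ell$ is already decided, and then $B$ is false in $X$. Hence $V$ is $K$-unfounded for $X$, and $\neg V\subseteq W(X)$. ∎

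Thus the iterates of $F$ from $\emptyset$ increase and stay inside $L$. So $\mathrm{FoundedClosed}(P)$ exists and is contained in $L$.

The next lemma is the unfounded-set criterion of Saccà and Zaniolo [12]; see also [4, 13].

**Lemma 2.** If $K=C=\mathit{At}$, a two-valued $M$ is saturated if and only if it is stable.

*Proof.* For $V\subseteq \mathit{At}$, the set $M^+\setminus V$ is a model of $P^M$ exactly when

$$\text{every rule } a\leftarrow B \text{ of } P \text{ with } B\subseteq M \text{ and } B\cap V=\emptyset \text{ has } a\in M^+\setminus V .$$

For $V=\emptyset$ this says $T(M)\subseteq M$. Both saturation and stability require this, so assume it. The conclusion of the displayed condition then reduces to $a\notin V$. A body is false in $M$ exactly when it is not true in $M$, so the condition says precisely that $V$ is $\mathit{At}$-unfounded for $M$.

Hence $M^+$ is a minimal model of $P^M$ if and only if no unfounded set meets $M^+$, that is, if and only if $\neg U_K(M)\subseteq M$. The only minimal model of a negation-free program is its least model. ∎

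These two lemmas already give Theorems 18 and 19 of [1].

**Proof of Theorem A(d) when all predicates are closed.** Here $\mathit{Clo}=K=C=\mathit{At}$, so $L$ is by definition the well-founded model. By Lemma 1(i) and monotonicity,

$$W(I)\ \subseteq\ W(G(I))\ \subseteq\ G(I)\cup\neg U_K(G(I))\ =\ F(I). \tag{2}$$

So every fixed point of $F$ is saturated and contains $L$. As $\mathrm{FoundedClosed}(P)$ is a fixed point contained in $L$, it equals $L$ and is the least fixed point of $F$.

A member $M$ of $\mathrm{ConstraintClosed}(P)$ contains $T(M)$ and $\neg U_K(M)$, so it is saturated. Conversely, a two-valued saturated set contains $L$ and meets the other requirements by (1). Lemma 2 finishes the proof. ∎

## 4. Arbitrary declarations

We first need consistency. The argument is that of [4].

**Lemma 3.** $L$ is consistent.

*Proof.* Let $L_n=W^n(\emptyset)$, and suppose that $L_n$ is consistent. The negative part of $L_{n+1}$ is $\neg V$, where $V=U_K(L_n)$. Suppose $V$ meets $L_{n+1}$. Take the least $m\le n$ such that $L_{m+1}$ contains some $a\in V$. Then there is a rule $a\leftarrow B$ with $B\subseteq L_m\subseteq L_n$. This body is not false in $L_n$, by consistency, and it misses $V$, by the choice of $m$. This contradicts the unfoundedness of $V$. ∎

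The next lemma falsifies an unfounded set in three layers: certain, closed, complete. Say that $X$ *agrees with $L$* if the two sets contain the same literals on certain atoms.

**Lemma 4.** Suppose that $X$ agrees with $L$, satisfies the completion, and contains $\neg a$ for every closed atom $a\in U_{\mathit{Clo}}(X)$. Then $X$ is saturated.

*Proof.* We have $T(X)\subseteq X$. Let $V=U_K(X)$. We must show that $\neg V\subseteq X$.

Rules with certain heads mention only certain atoms. So $V\cap \mathit{Cert}$ is $K$-unfounded for $L$, and $\neg(V\cap \mathit{Cert})$ lies in $L$, hence in $X$.

Every body that meets $V\cap \mathit{Cert}$ is therefore false in $X$. So $V$ is $\mathit{Clo}$-unfounded for $X$, and $\neg(V\cap \mathit{Clo})\subseteq X$ by hypothesis.

Every body that meets $V\cap K$ is therefore false in $X$. So $V\subseteq N(X)$, and the completion supplies $\neg a$ for the remaining $a\in V$. ∎

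**Proof of Theorem B.** Let $I\subseteq L$ and $X=G(I)$. By Lemma 1, $X\subseteq L$ and $X$ decides the certain atoms. Since $L$ is consistent, $X$ agrees with $L$.

Moreover, $X$ satisfies the completion. Indeed, if $a\in N(X)\cap C$, then $\neg a\in W(X)\subseteq L$ by (1), so $a\notin I$ by consistency. Thus the condition $a\notin I$ in Lemma 1(i) holds automatically.

So if $X$ meets the last hypothesis of Lemma 4, it is a saturated subset of $L$, and therefore equals $L$. We apply this twice.

* If no predicate is closed, that hypothesis is vacuous. Taking $I=\emptyset$ gives $\mathrm{Founded}(P)=L$.
* In general, take $I=\mathrm{FoundedClosed}(P)$. From $I\subseteq G(I)\subseteq F(I)=I$ we get $X=I$ and $\neg U_{\mathit{Clo}}(X)\subseteq X$. So $\mathrm{FoundedClosed}(P)=L$.

A two-valued saturated set contains $L$, so by (1) it is a constraint model. Conversely, let $M\in\mathrm{ConstraintClosed}(P)$, or let $M\in\mathrm{Constraint}(P)$ with no predicate closed. Then $M$ is consistent and contains $L$, which decides the certain atoms. So $M$ agrees with $L$, and Lemma 4 shows that $M$ is saturated. ∎

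## 5. Deduction of Theorem A

One more lemma is needed, solely to allow the certain predicates in part (c). It is a form of Fages' tightness argument [14]; compare [13]. A *positive path* goes repeatedly from the head of a rule to one of its positive hypotheses.

**Lemma 5.** Let $K'\subseteq K$, and suppose that no atom of $K\setminus K'$ lies on a positive cycle. Then replacing $K$ by $K'$, with $C$ fixed, does not change the saturated sets.

*Proof.* Saturation for $K$ implies saturation for $K'$. Conversely, let $X$ be saturated for $K'$, and let $V\subseteq C$ be $K$-unfounded for $X$. We show $\neg V\subseteq X$ by induction on $|V|$.

If $V\cap K\subseteq K'$, then $V$ is $K'$-unfounded and we are done. Otherwise pick $a\in V\cap(K\setminus K')$. The atoms of $V$ reachable from $a$ by a nonempty positive path form a $K$-unfounded set that omits $a$. By induction their negations are in $X$. Hence every rule for $a$ has a false body, and $\neg a\in X$. Now $V\setminus\{a\}$ is $K$-unfounded, and induction applies again. ∎

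**Proof of Theorem A.** By Theorem B, it remains only to identify the saturated sets.

**(a)** The proof of Theorem B applies to any blocks satisfying (∗), and $L$ does not depend on the blocks. When all predicates are certain, the strata of any stratification satisfy (∗). With these blocks, the construction of $G(\emptyset)$ is the definition of the stratified model. So that model equals $L$. Being two-valued, $L$ is the only two-valued saturated set.

**(b)** Here $C=\emptyset$, so $W=T$. The two-valued saturated sets are the classical models.

**(c)** Here $C=\mathit{At}$, and by Lemma 5 we may take $K=\emptyset$. Then $W(X)=T(X)\cup\neg N(X)$. Its least fixed point is consistent by Lemma 3, so it is the Fitting model. For two-valued $M$ we have $N(M)=\mathit{At}\setminus T(M)$. So $W(M)\subseteq M$ says exactly that $T(M)=M^+$.

**(d)** Here $K=C=\mathit{At}$. So $L$ is the well-founded model by definition, and the two-valued saturated sets are the stable models by Lemma 2. ∎

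Several other theorems of [1] follow at once.

* The founded model is consistent and satisfies the completion (Theorems 1 and 2), by Lemma 3 and (1).
* Any legal exchange of "certain" and "closed" preserves both semantics (Theorem 17), since it changes neither $K$ nor $C$.
* Any legal exchange of "certain" and "complete" on predicates outside positive cycles preserves both semantics (Theorem 3), by Lemma 5.
* The founded model is contained in the well-founded model, and every stable model is a constraint model (Theorems 11 and 15), since enlarging $K$ and $C$ to $\mathit{At}$ can only enlarge $W(X)$.

## 6. Remarks

**The fixed point of $F$.** In [1], $\mathrm{FoundedClosed}(P)$ is called the least fixed point of $F$, and the proofs there treat it as the limit of iteration. The distinction needs care because $F$ is not monotone. For the single rule $q\leftarrow\neg p$ with both predicates closed, $q$ belongs to $F(\emptyset)$ but not to $F(\{p\})$.

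If no predicate is certain, then $K=\mathit{Clo}$, so (2) holds and the limit is indeed least under inclusion. With certain predicates, a least fixed point need not exist. For $p\leftarrow p$ with $p$ certain, both $\{p\}$ and $\{\neg p\}$ are fixed points and $\emptyset$ is not. This is why we use iteration in general. Our proof never assumes that $F$ is monotone.

**Self-false atoms.** When no predicate is open, $U_{\mathit{Clo}}$ is exactly the formal definition in [1], with facts counted as rules. This covers every use of it in Theorem A. When there are open predicates, we exclude their atoms, as the informal definition in [1] requires.

One could instead admit only closed atoms as self-false, or count certain predicates as closed. Neither choice affects Theorem B. Its proof uses only that the set of self-false atoms lies between $U_{\mathit{Clo}}(X)\cap \mathit{Clo}$ and $U_K(X)$.

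**Linear time.** Theorem 16 of [1] states that $\mathrm{Founded}(P)$ is computable in time linear in the size of the ground program. For completeness, here is the standard counter argument [15], for which no novelty is claimed.

The blocks can be found in linear time [16]. For each rule, keep the number of its hypotheses not yet in $X$ and a flag recording whether its body is false. For each atom, keep the number of its rules not yet flagged. When a literal first enters $X$, update this data by visiting the occurrences of that literal and of its complement. A zero counter signals membership in $T(X)$ or $N(X)$, and the corresponding addition in step 2, if permitted, is queued for its block.

Each occurrence is visited a bounded number of times, and step 3 scans each block once. Atoms absent from the ground program need not be listed: they are false if they lie in $C$ and undefined otherwise.
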